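# Few-body conserved charges of spin-½ XYZ central spin models in an arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fully anisotropic (XYZ) spin-½ central spin models that have a few-body conserved charge, with no ansatz for that charge. For every $k$ and every sufficiently large bath, either all $k$-body charges are combinations of $1,H,\dots,H^k$, or the Hamiltonian $H$ belongs to one of two Richardson-Gaudin families. One family is integrable in every magnetic field. The other is Gaudin's elliptic model, which loses all its non-trivial few-body charges in any non-zero field.

## 1. Introduction

Gaudin models are defined by commuting charges, each of which couples one spin to all the others [1]. Claeys, Dimo, De Baerdemacker and Faribault determined which spin-½ XYZ models of this form admit a magnetic field [2]. Their family also arises from Skrypnyk's non-skew-symmetric $r$-matrices [3]. They assume from the outset that there is one charge per spin and that every charge is a two-body operator of central spin form. Their result therefore leaves open whether the other central spin Hamiltonians have charges of a different kind.

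Later work solved this family [4, 5] and extracted integrable XX and XY central spin models from it [6, 7]. Related classifications prescribe the form of the eigenstates [8] or of the Lax pair [9]. For spin chains, classifications without an ansatz are available [10–12], but their proofs use the finite range of the charges, which has no analogue on a star graph.

In this work we remove the ansatz. A single non-trivial charge, involving any fixed number of spins at a time and conserved at a single value of the field, forces a large XYZ central spin model to be of Richardson-Gaudin type. No genericity is assumed.

As in [10], we begin with the longest Pauli strings of a charge. A compactness argument then places the couplings on an algebraic curve, where the degree of a charge can be lowered by taking polar coefficients. The expansion at infinity used there is modelled on the symmetry approach to integrable equations [13].

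Section 2 recalls the integrable models and Section 3 states the classification. Section 4 reduces it to a problem on curves, which is solved in the appendices. Section 5 concludes.

## 2. Richardson-Gaudin central spin models

We consider
$$H=\sum_{a=1}^3\sigma_0^a\Big(B_a+\sum_{j=1}^L w_{j,a}\,\sigma_j^a\Big),\tag{1}$$
with a real field $B$ and real non-zero couplings. Throughout, $(a,b,c)$ denotes a cyclic permutation of $(1,2,3)$. Each bath site defines a point $N=(N_1,N_2,N_3)$ through
$$N_c=\frac{w_aw_b}{w_c},\qquad m_a:=w_a^2=N_bN_c,\qquad m_a-m_b=N_c(N_b-N_a).$$
This point determines $w$ up to two sign changes, that is, up to a rotation of the spin. Two sites with the same $N$ have a conserved swap operator, so **we assume the $L$ points are distinct**. A site is *anisotropic* if $N_1,N_2,N_3$ are distinct, or equivalently if $|w_1|,|w_2|,|w_3|$ are.

A *special curve* is one of
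$$\text{type I: }\ N_b-N_a=\beta_c,\qquad\qquad \text{type II: }\ m_a-m_b=\alpha_c,\tag{2}$$
where the three constants are non-zero and sum to zero. Type I is a line. Type II is the elliptic curve $\Delta^2=m_1m_2m_3$, with $\Delta=w_1w_2w_3$ and $N_a=\Delta/m_a$.

*Models in a field.* – Suppose all sites lie on a curve of type I, and put $t_j=N_{j,3}$. The operators
$$Q_j=\sum_a\sigma_j^a\Big[B_aw_{j,a}+w_{j,b}w_{j,c}\Big(\sum_{l\ne j}\frac{w_{l,a}\sigma_l^a}{t_j-t_l}-\sigma_0^a\Big)\Big]$$
commute with $H$ and with each other for every $B$. Up to normalisation they are the charges of [2], with inhomogeneities $\epsilon_0=0$ and $\epsilon_j=-1/t_j$.

*Elliptic models.* – A curve of type II is parametrised by a common multiple of Gaudin's elliptic couplings
$$\frac{1+\kappa\,\mathrm{sn}^2u}{\mathrm{sn}\,u},\qquad \frac{1-\kappa\,\mathrm{sn}^2u}{\mathrm{sn}\,u},\qquad \frac{\mathrm{cn}\,u\ \mathrm{dn}\,u}{\mathrm{sn}\,u},$$
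where the parameters may be complex. If all sites lie on such a curve and $B=0$, then $H$ again commutes with $L$ mutually commuting charges $Q_j$ of central spin form [1].

## 3. Classification without an ansatz

An operator is *$k$-body* if it is a linear combination of Pauli strings, each involving at most $k$ bath spins. It is *trivial* if it is a linear combination of $1,H,\dots,H^k$.

**Theorem.** *For every $k\ge2$ there is a number $L_0(k)$ with the following property. Suppose that at least $L_0(k)$ sites of (1) are anisotropic, and let $B$ be arbitrary. Then $H$ commutes with a non-trivial $k$-body operator if and only if*

1. *all sites lie on one curve of type I, or*
2. *$B=0$ and all sites lie on one curve of type II.*

*Connection to the earlier classification.* – For large anisotropic baths, the assumptions of [2] now become conclusions. One non-trivial $k$-body charge at one non-zero field implies $L$ commuting two-body charges at every field.

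*Specific cases.* – Moving a single site off a special curve, while keeping the points distinct, destroys all non-trivial $k$-body charges. So does any non-zero field in the elliptic model. Couplings $w_{j,a}=g_jJ_a$ with distinct $g_j$ and distinct $|J_a|$ admit no such charge in any field, once $L\ge L_0(k)$.

## 4. Proof method

### 4.1. Leading terms

Put $y_j^a=w_{j,a}\sigma_j^a$. We identify bath Pauli strings with monomials in the graded commutative algebra $R$ generated by the $y_j^a$, in which any two variables at the same site have product zero. Define
$$A_a=\sum_jy_j^a,\qquad C_a=\sum_jN_{j,a}y_j^a,\qquad K=A\cdot A,\qquad D=\sum_aA_a\delta_a .$$
Here the derivation $\delta_a$ represents $[A_a,\cdot\,]/2i$. On the coefficient vector $\phi$ of $\phi\cdot y_j$ it acts by
$$\delta_a\phi=N(e_a\times\phi),\tag{3}$$
where $N$ is read as a diagonal matrix. One has $DA=C\times A$ and $DK=0$. A *solution* is a homogeneous element killed by $D$. We set $K^{p/2}=0$ for odd $p$.

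The three rotations by $\pi$ about the axes commute with $D$. An element is *even* if it is invariant under them, and of *type $a$* if it transforms like $y^a$.

To describe a field along axis $c$, we adjoin a variable $\theta$ of degree one and type $c$, with $\theta^2=0$ and $\delta_a\theta=0$, and replace $A_c$ by $A_c+\theta$. Then $f+\theta f'$ is a solution precisely when, in $R$,
$$Df=0,\qquad Df'+\delta_cf=0 .$$

**Proposition 1.** *Fix $p$. The following hold once the number of anisotropic sites exceeds a bound depending only on $p$.*

*(a) If the sites do not all lie on one special curve, every solution of degree $p$ is a multiple of $K^{p/2}$.*

*(b) If they lie on a curve of type II, the same holds for even solutions after adjoining $\theta$, for each $c$.*

*Proof of the theorem.* Take $L_0\ge2k+6$ large enough for Proposition 1 in all degrees $p\le k+2$. Multiplication by $K$ is injective in these degrees. Indeed, its highest term in the variables $y^1$ is $A_1^2$, and multiplication by $A_1$ is given by inclusion matrices of subsets, which have full rank [14].

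The leading term of $H^n$ is $K^{n/2}$ for even $n$ and $K^{(n-1)/2}\sigma_0\cdot A$ for odd $n$. A trivial operator of degree at most two is therefore a combination of $1,H,H^2$. The charges $Q_j$ of Section 2 are not of this form, since all their couplings involve site $j$. This proves sufficiency.

Conversely, suppose neither condition of the theorem holds. Let $Q=F+\sigma_0\cdot\mathbf q$ commute with $H$, where $F$ and $\mathbf q$ are bath operators of degree at most $n\le k$. Let $f,q$ be their parts of degree $n$, and let $f'$ be the part of $F$ of degree $n-1$. The terms of degree $n+1$ in $[H,Q]=0$ give $A\times q=0$.

Next,
$$H^2=K+2B\cdot A-2\sigma_0\cdot C+\text{const}.$$
A commutator with a two-spin string changes the degree by $\pm1$. The terms of degrees $n+1$ and $n$ in $[H^2,Q]=0$ that do not contain $\sigma_0$ thus give
$$Df=0,\qquad Df'+\sum_aB_a\delta_af=\frac1{2i}\sum_a[C_a,q_a].\tag{4}$$
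The same equations hold for the charge $HQ$, whose leading parts are $\hat f=A\cdot q$ and $\hat q=Af$. Note that $Kq=A\hat f$.

In case (a), $f$ and $\hat f$ are multiples of $K^{n/2}$ and $K^{(n+1)/2}$.

In case (b), some $B_c$ is non-zero. Applying (b) to elements $\theta f'$ shows that all solutions in $R$ of degree at most $k+1$ are even. Hence $q_a$ and $\hat q_a$ have type $a$, and the right-hand side of the second equation in (4) is even, for both $Q$ and $HQ$. The part of type $c$ of this equation shows that $f$ and $\hat f$ extend to even solutions with $\theta$. They are therefore again multiples of powers of $K$.

In both cases the leading term of $Q$ is a multiple of that of $H^n$. Subtracting it and descending in $n$ shows that $Q$ is trivial. ∎

### 4.2. From baths to curves

Let $\mathbb F$ be an algebraically closed field of characteristic zero. Let $\Sigma\subset\mathbb F^3$ be an irreducible curve whose generic point has distinct non-zero coordinates. We consider sites on $\Sigma$ together with a space $Y$ of extra variables, included in $A$ and $C$, in three situations.

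- **(A)** $\Sigma$ is not special, and $Y=0$.
- **(B)** $\Sigma$ is special, and $Y$ is spanned by the variables of one site $z\notin\Sigma$ with non-zero coordinates.
- **(C)** $\Sigma$ has type II, and $Y=\mathbb F\theta$, regarded as one component of a site with $N=0$. Only even elements are considered.

A *place* is a point of the smooth complete model of $\Sigma$, lifted to a cover on which the $w_a$ are defined. It is *finite* if all $w_a$ are regular there, and *infinite* otherwise.

We also allow coefficients in a module $U$ over the free Lie algebra $\mathfrak F$ on three generators, acting by $\rho_1,\rho_2,\rho_3$. Then $D$ means $\sum_aA_a(\delta_a+\rho_a)$. The basic modules are:

- $\mathfrak g(w)=\mathbb F^3$, with $\rho_a=w_ae_a\times$. If $w$ belongs to a point $x$ with non-zero coordinates, this module is isomorphic to (3), and we write $\mathfrak g_x$.
- The jet module $\mathfrak g_x^{(1)}$, obtained by expanding $\mathfrak g_x$ modulo $s^2$, where $s$ is a local parameter at a smooth such point of $\Sigma$.

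Call $U$ *admissible* if it is a tensor product of modules $\mathfrak g(w)$ at finite places, modules $\mathfrak g_x$ with $x\ne z$, and jet modules. The rotations by $\pi$ act on each factor. Write $U^{\rm inv}$ for the subspace killed by $\mathfrak F$.

**Lemma 1.** *Let $U$ be admissible.*

*(a) On $U$, $[\rho_a,[\rho_b,\rho_c]]=0$ and $[\rho_b,[\rho_c,[\rho_b,\rho_c]]]=0$.*

*(b) Let $x$ have non-zero coordinates and not be among the points used in $U$. Then the annihilator of $U$ in $\mathfrak F$ acts on $\mathfrak g_x$ as all of $\mathfrak{so}_3$, so $(U\otimes\mathfrak g_x)^{\rm inv}=0$. At a smooth point of $\Sigma$ it acts on $\mathfrak g_x^{(1)}$ as all of $\mathfrak{so}_3[s]/(s^2)$.*

*(c) $U\otimes Y$ has no non-zero invariant (no even one in situation (C)).*

The proof is in Appendix A.

**Proposition 2.** *Fix an admissible $U$ and a degree $p$. On $n$ independent generic points of $\Sigma$ together with $Y$, and for $n$ large, the solutions of degree $p$ with values in $U$ are exactly $K^{p/2}U^{\rm inv}$.*

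*Proof of Proposition 1.* Suppose (a), or (b) for some $c$, fails along a sequence of baths with unboundedly many anisotropic sites. Deleting sites, by setting their variables to zero, preserves solutions. Each counterexample differs from all multiples of $K^{p/2}$ already on some set of at most $2p$ sites.

Take an ultraproduct. It gives a set $X$ of distinct points over an algebraically closed field $\mathbb F$, infinitely many of them anisotropic. It also gives compatible solutions $f$ on the finite subsets of $X$, and a finite set $X_0$ on which $f$ is not a multiple of $K^{p/2}$. By Łoś's theorem, $X$ lies on no special curve in case (a), and on a curve of type II in case (b).

Let $V$ be an irreducible variety of minimal dimension containing infinitely many anisotropic points of $X$. These points are dense in $V$. We choose $\Sigma\subset V$ as follows.

- If $V$ is a curve, take $\Sigma=V$. We are then in situation (C) in case (b), and in situation (A) or (B) in case (a). In situation (B) we choose $z\in X\setminus\Sigma$ and add it to $X_0$.
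- If $\dim V\ge2$, take a non-special irreducible curve in $V$ through an anisotropic point of $X$. One exists because only two special curves pass through that point. This is situation (A).

For $S\subset X_0\setminus\{z\}$ put $U_S=\bigotimes_{x\in S}\mathfrak g_x$. By Lemma 1(b), $U_S^{\rm inv}=0$ unless $S$ is empty. The matrix of $D$ is polynomial in the points, and the solutions listed in Proposition 2 exist at every tuple. Its conclusion therefore holds on a non-empty open subset of $V^n$, simultaneously for all $U_S$ and all degrees up to $p$. Choose a set $T\subset X\setminus X_0$ of $n$ points in this open subset.

Subtract a multiple of $K^{p/2}$ so that $f$ vanishes on $T$ together with $Y$. Since $f\neq0$ on $X_0\cup T$, there is a minimal non-empty $S$ such that the part of $f$ involving exactly the sites $S$ of $X_0\setminus\{z\}$ is non-zero. By minimality this part is a solution on $T$ and $Y$ with values in $U_S$. It must vanish, a contradiction. ∎

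### 4.3. Generic points of a curve

Let $\mathcal G=\mathbb F(\Sigma)^3$, with $\delta_a$ acting by (3), and put
$$\mathcal P=\mathrm{Sym}_{\mathbb F}(\mathcal G)\otimes(\mathbb F\oplus Y),\qquad Y^2=0 .$$
The element $A_a$ is the constant function $e_a$ plus its part in $Y$, and $C_a$ is $N_ae_a$ plus its part in $Y$. The rule $\phi\mapsto\sum_x\phi(x)\cdot y_x$ maps $\mathcal P$ to the algebra of a set of generic sites and commutes with $D$. It is injective in degrees up to the number of sites.

**Proposition 3.** *For admissible $U$, there is no non-zero solution of positive degree in $(\mathcal P/K)\otimes U$.*

This is proved in Appendices B and C. Since $K$ is not a zero divisor, repeated division shows that the solutions of degree $p$ in $\mathcal P\otimes U$ are $K^{p/2}U^{\rm inv}$.

*Proof of Proposition 2.* We induct on $p$, for all $\mathbb F$ and $U$ at once. The case $p=0$ is clear. Let $Z(n)$ be the space of solutions of degree $p$ on $n$ generic points.

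*Rationality.* – Deleting a site $x$ maps $Z(n+1)$ to $Z(n)$. An element of the kernel is a solution of degree $p-1$ with values in $U\otimes\mathfrak g_x$. It vanishes for large $n$, by induction and Lemma 1(b). The dimensions therefore stabilise, and these maps are bijective for $n\ge n_1$, after extending scalars.

Let $\mathbb F'$ be the algebraic closure of the field generated by the first $n_1$ points, and take $f_0\in Z(n_1)$ defined over $\mathbb F'$. It extends uniquely to any further set $T$ of generic points. Let $f$ be the restriction of this extension to $T$ and $Y$. For $|T|\ge n_1$, $f$ determines $f_0$.

By uniqueness, the coefficients of $f$ are given by two symmetric rational functions over $\mathbb F'$, independent of $T$. One is defined on $\Sigma^p$. The other, for the terms containing $Y$, is defined on $\Sigma^{p-1}$.

*Poles.* – Suppose these functions have a pole, of maximal order $r$, along an irreducible divisor which depends on a set $S$ of at least two variables. Consider the part of $Df=0$ containing all the sites of $S$. The terms in which $A_a$ supplies one of these sites are regular along the divisor. The leading polar coefficient is therefore a solution of degree $p-|S|$ on the remaining sites, with values in $U\otimes\bigotimes_{x\in S}\mathfrak g_x$. By induction it is a power of $K$ times an invariant.

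All points of $S$ are non-constant on the divisor. By Lemma 1(b), two of them coincide, so the divisor is a diagonal $x_1=x_2=x$. Moreover the leading coefficient is $\mathfrak{so}_3$-invariant in $\mathfrak g_x\otimes\mathfrak g_x$, and hence symmetric.

- If $r=1$, this is impossible, because the residue of a symmetric function on the diagonal is antisymmetric.
- If $r\ge2$, the first two Laurent coefficients in $x_1$ form a solution with values in $U\otimes\mathfrak g_x^{(1)}\otimes\mathfrak g_x$. This is again a power of $K$ times an invariant. By Lemma 1(b) it is killed by $s\,\mathfrak{so}_3$, so its leading coefficient vanishes, a contradiction.

All poles thus have the form $x_i=\text{const}$, and $f$ comes from a solution in $\mathcal P\otimes U$ over $\mathbb F'$. By Proposition 3, $f$ lies in $K^{p/2}U^{\rm inv}$, and so does $f_0$. ∎

## 5. Conclusions

For large anisotropic baths, the two Richardson-Gaudin families exhaust the XYZ central spin models with a non-trivial few-body charge. Only the family of [2] survives in a non-zero field. Two questions remain open here. The compactness argument gives no explicit value of $L_0(k)$. The theorem also does not cover baths with only few anisotropic sites, such as pure XXZ baths, where the magnetisation can be an additional charge.

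## Appendix A. Modules and places

*Proof of Lemma 1.* (a) These Lie identities hold whenever $\rho_a$ is a multiple of the $a$-th generator of $\mathfrak{so}_3$. They pass to jets and tensor products.

(b) The algebra $\mathfrak F$ acts on each $\mathfrak g(w)$ through $\mathfrak{so}_3$ or through an abelian algebra. If the kernel of $\mathfrak g_x$ contained the kernel of $\mathfrak g(w)$, the two modules would be isomorphic. The traces of $\rho_a^2$ and $\rho_1\rho_2\rho_3$ would then show that $w$ belongs to $x$. Hence the kernel at every point used in $U$ maps onto the simple algebra $\mathfrak{so}_3$ at $x$. So does any iterated commutator of these ideals, and a long enough one kills $U$.

The image of $\mathfrak F$ in $\mathfrak{so}_3[s]/(s^2)$ is either everything or a Levi subalgebra. Levi subalgebras are conjugate, so the second option would make the above traces, and hence $N$, constant to first order in $s$. This is false. Finally, an ideal of $\mathfrak{so}_3[s]/(s^2)$ that maps onto $\mathfrak{so}_3$ is the whole algebra.

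(c) In situation (B) this follows from (b). In situation (C), at most one $w_a$ vanishes at any finite place. So $\mathfrak F$ acts on a tensor product of modules $\mathfrak g(w)$ through a direct sum of copies of $\mathfrak{so}_3$, one for each isomorphism class. The rotations by $\pi$ lie in the corresponding connected group, so all invariants are even. Filtering the jet modules extends this to $U$. Since $\theta$ is not even, (c) follows. ∎

At a given place, $|\cdot|$ denotes the non-archimedean absolute value, so that $|\phi|>1$ means a pole. For vector-valued functions it is the absolute value of the leading Laurent term. At an infinite place we label the axes so that $|w_1|\ge|w_2|\ge|w_3|$, and then $|w_1|>1$. An odd relabelling only changes the sign of $N$.

**Lemma 2.** *Let $\mathcal E_1,\mathcal E_2,\mathcal E_3\subset\mathbb F(\Sigma)$ be finite-dimensional, with $N_i\mathcal E_j\subset\mathcal E_i+\mathbb F$ for $i\ne j$. Then each $w_a\mathcal E_a$ is regular at every infinite place.*

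*Proof.* Let $r_a$ be the largest absolute value on $w_a\mathcal E_a$. The hypothesis gives $|w_l|r_j\le\max(r_i,|w_i|)$ for distinct $i,j,l$. The two inequalities with $l=1$ give $r_2,r_3\le|w_2/w_1|\le1$. Then $|w_2|r_1\le\max(r_3,|w_3|)\le|w_2|$. ∎

**Lemma 3.** *Suppose that at some place all $N_a$ have poles and all ratios $N_a/N_b$ tend to $1$. If there are constants with*
$$m_a-m_b=\alpha_c+\beta_cN_c\quad\text{on }\Sigma\tag{5}$$
*for all three values of $c$, then $\Sigma$ is special.*

*Proof.* Dividing (5) by $N_c$ and summing gives $\sum\beta_c+\sum\alpha_c/N_c=0$. At the given place this yields first $\sum\beta_c=0$ and then $\sum\alpha_c=0$. Summing (5) itself now gives $\sum\beta_cN_c=0$.

If $\beta=0$, the curve has type II. Otherwise $\beta$ is orthogonal to both $(1,1,1)$ and $N$, so $N_b-N_a=s\beta_c$ for a function $s$. All $\beta_c$ are non-zero by anisotropy, and $(s-1)\beta_cN_c=\alpha_c$. If $s\ne1$, the ratios $N_a/N_b$ are constant and hence equal to $1$, which is excluded. So $s=1$ and the curve has type I. ∎

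## Appendix B. Solutions of degree one

We prove Proposition 3 in degree one. Suppose $f\ne0$ and $Df=K\ell$ with $\ell\in U$. Then $(\delta_a+\rho_a)f$ is a $U$-valued combination of $A_1,A_2,A_3$, and the symmetric part of the coefficient matrix is $\ell$ times the identity. So there are $q_1,q_2,q_3\in U$ such that the coefficient vector $\phi$ of $f$ satisfies
$$\rho_a\phi_a=\ell,\qquad\rho_a\phi_b=N_b\phi_c-q_c,\qquad\rho_a\phi_c=q_b-N_c\phi_b .\tag{6}$$
These equations hold on $\Sigma$ and at $z$. If $\theta$ has type $c$, its coefficient satisfies the equations for $\phi_c$ with $N=0$.

By Lemma 2, $w_a\phi_a$ is regular at infinite places. Thus $\phi_1$ vanishes at such a place, and $\ell=0$.

We use three consequences of (6). Eliminating $\phi_c$ gives
$$(m_a-m_b)q_c=m_b\rho_a\phi_b+m_a\rho_b\phi_a .\tag{7}$$
Applying the first identity of Lemma 1(a) to $\phi_c$ gives
$$(m_a-m_b)q_c=N_c(\rho_aq_b+\rho_bq_a)+\rho_a\rho_cq_a-[\rho_b,\rho_c]q_b .\tag{8}$$
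Finally, suppose $q_1=0$, and put $u=\rho_2q_3$ and $u'=-\rho_3q_2$. Then
$$(\rho_2^2+m_2)\phi_1=u,\qquad(\rho_3^2+m_3)\phi_1=u',\tag{9}$$
while $\rho_2\rho_3\phi_1$ and $\rho_3\rho_2\phi_1$ do not depend on the site. The second identity of Lemma 1(a) reads
$$\rho_2^2\rho_3^2-\rho_3^2\rho_2^2=2(\rho_2\rho_3)^2-2(\rho_3\rho_2)^2 .$$
Applying it to $\phi_1$, and using (8) with $c=1$, we find that
$$m_3u-m_2u'\quad\text{and}\quad N_1(u-u')\quad\text{do not depend on the site.}\tag{10}$$
Below we also use that a non-constant function cannot be an eigenvalue of an operator on $U$.

*Not all $q_c$ vanish.* – Otherwise $\rho_a^2\phi_j=-m_a\phi_j$ for $j\ne a$. Some $m_a$ is non-constant, so two components of $\phi$ vanish on $\Sigma$, and by (6) so does the third. Then $f$ is an invariant of $U\otimes Y$, contrary to Lemma 1(c).

*At least two $q_c$ are non-zero.* – Suppose $q_1=q_2=0$. By (7), $\phi_1$ and $\phi_2$ are not both zero. Since $\rho_3\phi_1=N_1\phi_2$ and $\rho_3\phi_2=-N_2\phi_1$, both are non-zero and $m_3$ is constant. By (8), $m_1-m_2$ is a constant, which is non-zero by anisotropy. Hence $m_2$ and $N_1^2=m_2m_3/m_1$ are non-constant. Now (10) gives $u=u'=0$, and (9) gives $\phi_1=0$, a contradiction.

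*The curve and the extra variables.* – At an infinite place, (7) gives $|m_a-m_b|\le|w_1|$ for two of the three pairs. So all $N_a$ have poles there, and their ratios tend to $1$. Whenever $q_c\ne0$, equation (8) gives a relation (5) with unique constants. It holds on $\Sigma$, at $z$, and at $N=0$ if $\theta$ has type $c$.

In situation (B), $z$ then satisfies two of the three equations (2) of $\Sigma$. These imply the third, a contradiction.

In situations (A) and (C) we obtain the third relation as well. Suppose $q_1=0$. Then $u=u'$ by (10). If $u=0$, then $\phi_1=0$ by (9), and (6) becomes
$$\rho_1q_2=(N_2-N_1)q_3,\qquad\rho_1q_3=(N_1-N_3)q_2 .$$
The curve would then have type I, which is excluded. So $u\ne0$, and (10) gives (5) for $c=1$, including at $N=0$ if $\theta$ has type $1$.

In situation (A), Lemma 3 now makes $\Sigma$ special. In situation (C), the relation at $N=0$ gives $\alpha_c=0$. Both are contradictions. ∎

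## Appendix C. Solutions of higher degree

We finish the proof of Proposition 3 by induction on the degree $p\ge2$, for all admissible $U$ at once. We use the $A_a$ as generators of $\mathcal P$ in place of the $e_a$. In situations (B) and (C) we also use the $C_a$ in place of the $N_ae_a$. Then $(\mathcal P/K)\otimes U$ is a free module over the coordinate ring of the cone $K=0$, which is a domain. All equations below are taken modulo $K$.

### C.1. The gradient and its poles

Let $f\neq0$ be a solution, lifted so that $Df=K\ell$ in $\mathcal P\otimes U$. Its gradient with respect to $\mathcal G$ is a vector $\Phi$ of rational functions on $\Sigma$, with values in $(\mathcal P/K)\otimes U$. Differentiating gives
$$D\Phi+N(A\times\Phi)=g,\qquad g_a=2\ell A_a-(\delta_a+\rho_a)f .\tag{11}$$
Here $D$ acts on the values of $\Phi$. The vector $g$ is constant on $\Sigma$, and $A\cdot g=0$.

*Finite places.* – For $\xi_a=w_a\Phi_a$, equation (11) reads
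$$D\xi+\sum_aA_aw_a\,e_a\times\xi=(w_ag_a)_a .$$
At a finite place, a leading polar coefficient of $\xi$ would be a solution of degree $p-1$ with values in $U\otimes\mathfrak g(w)$. By induction, $\xi$ is regular at all finite places.

*Infinite places.* – Invert $A_1$ and write $\Phi=\varphi A+\Phi'$ with $\Phi'_1=0$. Put $\xi'_a=w_a\Phi'_a$. Two components of (11) are
$$w_1A_1\xi_3'=D\xi_2'+w_2\big(D(\varphi A_2)-g_2\big),\qquad -w_1A_1\xi_2'=D\xi_3'+w_3\big(D(\varphi A_3)-g_3\big).$$
Therefore
$$|\xi'|\le|w_2/w_1|\max(|\varphi|,1).\tag{12}$$
If $|\varphi|\le1$, it follows that
$$|\Phi_3|<|N_3|,\qquad\text{and}\quad|\Phi|\le1\ \text{ if }|w_1|=|w_3| .\tag{13}$$

Suppose instead that $\varphi$ has a pole, with leading coefficient $\varphi_0$. Put $\mu_a=m_a/m_1$ and $\Omega=\sum\mu_aA_a^2$. The product $m_aN_a$ does not depend on $a$, so contracting (11) with $\mu_aA_a$ gives
$$\Omega D\varphi+\tfrac12\varphi D\Omega+\sum_a\mu_aA_aD\Phi_a'=\sum_a\mu_aA_ag_a .\tag{14}$$
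By (12), both sums are of lower order than $\varphi$.

If $\mu\to(1,0,0)$, we get $D(A_1\varphi_0)=0$. But $A_1\varphi_0$ is the leading coefficient of $\Phi_1$, of degree $p-1$, so induction excludes this case.

Otherwise $|w_2|=|w_1|$, and both $A_1\varphi_0$ and $A_2\varphi_0$ are Laurent coefficients of $\Phi$. Since $K,A_1,A_2$ is a regular sequence, $\varphi_0$ has no denominator $A_1$. We claim that
$$2I\,D\varphi_0+\varphi_0\,DI=0\tag{15}$$
for a quadratic element $I\ne0$. There are two cases.

**(i)** Suppose $|\mu-(1,1,1)|>1/|w_1|$. Modulo $K$ we may replace $\mu_a$ by $\mu_a-1$ in $\Omega$ and on the right of (14). If $\mu$ does not tend to $(1,1,1)$, the estimate after (14) applies. If it does, then $|\Phi'|\le|\varphi/w_1|$. Either way the terms containing $\Omega$ dominate, and (15) holds with $I$ the leading coefficient of $\sum(\mu_a-1)A_a^2$.

**(ii)** Otherwise, let $\lambda_a$ be the limit of $N_1(\mu_a-1)$, and put $\Lambda=\sum\lambda_aA_a^2$. Let $\eta$ be the coefficient of $N_1\Phi'$ at the order of $\varphi_0$. Equations (11) and (14) give
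$$A\times\eta=-D(\varphi_0A),\qquad\Lambda D\varphi_0+\tfrac12\varphi_0D\Lambda+A\cdot D\eta=0 .$$
Write $\eta=\varphi_0C+\eta'$. Then $A\times\eta'=-(D\varphi_0)A$, and crossing with $A$ gives $A\cdot\eta'=0$. Hence $A\cdot D\eta'=-(C\times A)\cdot\eta'=(A\cdot C)D\varphi_0$. It follows that
$$A\cdot D\eta=2(A\cdot C)D\varphi_0+\varphi_0D(A\cdot C).$$
This proves (15) with $I=2A\cdot C+\Lambda$.

In case (ii), a direct computation from (3) gives, already in $\mathcal P$,
$$DI=2\sum_cA_aA_bG_c,\qquad G_c=\sum_{\rm sites}\big(m_a-m_b-(\lambda_a-\lambda_b)N_c\big)y^c .\tag{16}$$
The sum over sites stands for the corresponding element of $\mathcal G\oplus Y$.

### C.2. Non-special curves

*No pole of $\varphi$.* – We first show that $I=0$ has a component on the cone to which $D$ is not tangent.

In case (i), the components are the sets $A\parallel n$, for certain null vectors $n$. Since $DA=C\times A$, tangency requires $n\cdot C$ to vanish on the component. Thus every $n_aN_a$ is constant and $\sum n_a^2N_a=0$. Either all $N_a$ are constant or two of them coincide, and both are excluded.

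In case (ii), the ideal $(K,I)$ is prime. It defines a complete intersection that is smooth and irreducible away from the smaller set $A=0$. Tangency would give $DI=\ell_1K+\ell_2I$ with $\ell_1,\ell_2$ linear. As $K,I,DI$ are even and no non-zero linear element is even, $DI=0$. Then (16) gives $G_c\in\mathbb FA_c$ for each $c$, and $\Sigma$ is special by Lemma 3. This is excluded.

Let $\pi$ be a local equation of such a component, so that $D\pi$ is a unit. Write $I=\pi^e\cdot\text{unit}$ and $\varphi_0=\pi^j\psi$, with $e\ge1$, $j\ge0$ and $\psi$ not divisible by $\pi$. The lowest term of (15) is a unit times $(2j+e)\pi^{e+j-1}\psi$, which is non-zero. This contradiction shows that $\varphi$ has no pole, so (13) holds.

*Removing $A_1$ and $A_2$.* – Fix an infinite place. Let $\mathcal W\subset\mathcal G$ consist of the $\phi$ for which every $w_a\phi_a$ is regular at all finite places and $|\phi_3|<|N_3|$ at the fixed place. This space is graded by type and contains the $A_a$, but it does not contain $C_3$. The coefficient functions of $\Phi$ lie in $\mathcal W$, so $f$ is a polynomial in $\mathcal W$.

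Choose a linear form $\nu$ on $\mathcal G$ that vanishes on $\mathcal W$ and on types 1 and 2, with $\nu(C_3)=1$. Differentiating $Df=0$ along $\nu$ gives $\Xi f=0$, where $\Xi$ is the derivation with
$$\Xi\phi=\sum_aA_a\,\nu(\delta_a\phi),\qquad\phi\in\mathcal W .$$
It maps $\mathcal W$ into the span of $A_1,A_2$, with $\Xi A_1=-A_2$ and $\Xi A_2=A_1$. Hence $\mathcal W=\mathbb FA_1\oplus\mathbb FA_2\oplus\mathcal W'$, where $\mathcal W'$ is the kernel of $\Xi$ and contains $A_3$. So $f$ depends on $A_1,A_2$ only through $A_1^2+A_2^2=-A_3^2$, and it is a polynomial in $\mathcal W'$.

Let $\mathcal E\subset\mathcal W'$ be the smallest subspace in which $f$ is a polynomial, with basis $\phi^i$. By minimality, the derivatives $\partial_if$ are linearly independent. For any linear form $\nu'$ vanishing on $\mathcal E$ and on the $A_a$, differentiating $Df=0$ gives
$$\sum_aA_a\sum_i\nu'(\delta_a\phi^i)\,\partial_if=0 .$$
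The elements $1,A_1,A_2$ are independent over $\mathrm{Sym}(\mathcal W')$ modulo $K$, so each $\nu'(\delta_a\phi^i)$ vanishes. Thus $\delta_a\mathcal E$ lies in the span of $\mathcal E$ and the $A_b$.

The three component spaces $\mathcal E_a$ of $\mathcal E$ therefore satisfy the hypothesis of Lemma 2. For $\phi\in\mathcal E$, the function $w_a\phi_a$ is then regular at every place, and so is constant. Consequently $f$ is a polynomial in the total spin components $J_a=e_a/w_a$.

*Excluding the total spin.* – Suppose $f$ involves $J_c$. The hypothesis of Lemma 2 gives $w_a\in\mathbb Fw_b+\mathbb F$, where the constant term is absent unless $f$ involves $J_b$. The same holds with $a$ and $b$ exchanged.

If $f=J_c^pu$, then $w_a=\kappa w_b$ with $\kappa^2\ne1$, and $DJ_c=(\kappa^{-1}-\kappa)A_aA_b$. Since $A_aA_b\notin(K,J_c)$, the equation $Df=0$ forces $u=0$.

If $f$ involves at least two of the $J_c$, then $w_a=\kappa_at+\tau_a$ for a non-constant function $t$ and non-zero constants $\kappa_a$. The part of $Df$ quadratic in $A$ is
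$$\sum_c\Big(\frac{\kappa_b}{\kappa_a}-\frac{\kappa_a}{\kappa_b}\Big)A_aA_b\,\frac{\partial f}{\partial J_c},$$
so all $\kappa_a^2$ are equal. After changing signs in pairs and rescaling $t$, we may take $\kappa_a=1$. The $\tau_a$ are then distinct. The part linear in $A$ gives $(\rho_a+T_a)f=0$, where the derivations $T_a$ are defined by
$$T_aJ_a=0,\qquad T_aJ_b=(\tau_a-\tau_c)J_c,\qquad T_aJ_c=(\tau_b-\tau_a)J_b .$$
By Lemma 1(a), $f$ is killed by
$$[T_a,[T_b,T_c]]=-2(\tau_1-\tau_2)(\tau_2-\tau_3)(\tau_3-\tau_1)\,(J_b\partial_{J_b}-J_c\partial_{J_c}).$$
Hence $f=(J_1J_2J_3)^ju$ with $j\ge1$. But then $T_1f$ is non-zero and shares no monomial with $\rho_1f$. This contradiction settles situation (A).

### C.3. Special curves

A special curve has a single point at infinity, and it falls under case (ii). For type I we have $\lambda_a-\lambda_b=\beta_c$, and for type II we have $\lambda=0$. In (16), therefore, $G_c=\alpha_cA_c+g'_c$ with $g'_c\in Y$, where $\alpha=0$ for type I. The $g'_c$ are not all zero, because $z\notin\Sigma$ in situation (B) and $\alpha_c\ne0$ in situation (C). Since $\sum\alpha_c=0$,
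$$DI=2\sum_cA_aA_b\,g'_c\ne0 .\tag{17}$$

We strengthen the induction so that it also excludes solutions $\sqrt I\,h$, with $h\in(\mathcal P/K)\otimes U$. Such a solution satisfies $2I\,Dh+h\,DI=0$ and is assigned degree $\deg h+1$. In degree one we have $h\in U$. The part of this equation containing $Y$ is then $h\,DI=0$, so $h=0$ by (17).

Now let $f\neq0$ be a solution of either kind, of degree $p\ge2$. The computations of C.1 remain valid after adjoining $I^{\pm1/2}$. For $f=\sqrt I\,h$, the gradient is
$$\Phi=\sqrt I\,\nabla h+\frac{h\,\nabla I}{2\sqrt I},\qquad(\nabla I)_a=2(N_aA_a+C_a+\lambda_aA_a).$$
Each $w_a(\nabla I)_a$ is regular at finite places. So a pole of $\xi$ at a finite place gives a solution of the same kind and of degree $p-1$. By (15), a pole of $\varphi$ at infinity gives the solution $\sqrt I\,\varphi_0$, of the other kind and of degree $p-1$. Both are excluded by induction.

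Thus each $w_a\Phi_a$ is regular at finite places, and $\Phi_a$ is regular at infinity by (13). This forces $\Phi_a$ to be constant:

- On a line of type I, $m_a$ has only simple zeros, so $\Phi_a$ has no pole.
- On an elliptic curve of type II, $m_a$ has a single double zero, so $\Phi_a$ has at most one simple pole.

Since every $N_a$ is non-constant, (11) now gives $A\times\Phi=0$, that is, $\Phi=\varphi A$. The Euler operator in the generators other than $Y$ therefore sends $f$ to $\varphi K=0$. But $f$ is at most linear in $Y$, so each of its terms has degree at least $p-1\ge1$ in those generators. Hence $f=0$, which completes the proof of Proposition 3 and of the theorem. ∎
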